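\documentclass[12pt]{amsart}

\usepackage{latexsym, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\def\p{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Positive stress and the isoperimetric profile of flat tori]{Positive stress of periodic constant mean curvature hypersurfaces and monotonicity of the isoperimetric profile of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the sign of the forces carried by an embedded periodic hypersurface of positive constant mean curvature in $\R^{n+1}$. We prove that its stress tensor is positive definite on the span of its periods and vanishes on the orthogonal complement. No assumption is made on dimension, topology, symmetry or stability. As a consequence, we show in every dimension that the isoperimetric profile of a flat torus, at a fixed volume, does not decrease when the lattice is moved by an expanding linear map.
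\end{abstract}

\maketitle

\section{introduction}

We begin with the objects of our study. A \emph{smooth domain} is a nonempty open set $\Omega\subsetneq\R^{n+1}$, $n\geq2$, which lies on one side of its smooth, properly embedded boundary $\Sigma$. We write $N$ for the outward unit normal and $H=\dv_\Sigma N$, so that $H=n$ for the unit ball.

\begin{defi}\label{defstress}
Let $\Lambda$ be a discrete group of translations of $\R^{n+1}$, of any rank. A smooth domain $\Omega$ is called $\Lambda$-periodic if
\begin{enumerate}
\item $\Omega+v=\Omega$ for every $v\in\Lambda$;
\item $\overline\Omega/\Lambda$ is compact.
\end{enumerate}
Its stress tensor at pressure $\lambda$ is the symmetric bilinear form
$$
T=\int_{\Sigma/\Lambda}(\mathrm{Id}-N\otimes N)\ -\ \lambda\,|\Omega/\Lambda|\ \mathrm{Id}.
$$
\end{defi}

If $H\equiv\lambda$, then $T$ is the derivative of area with respect to linear deformations of $\Lambda$, the enclosed volume being kept fixed. It also records the conserved forces, or fluxes, of \cite{KKS} and \cite{Ku}: the number $T(e,e)$ is the integral over one period cell of the force across the hyperplanes orthogonal to $e$. Surface tension contributes positively to this force and pressure contributes negatively, so its sign is not evident. Along the axis of an unduloid it is positive. Along the axis of a nodoid, which is only immersed, it is negative.

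This leads to the following problem: \emph{can an embedded periodic hypersurface of constant mean curvature be under compression in some direction?} Two partial answers are classical. The Heintze--Karcher inequality (\cite{HK}, \cite{MR}) gives $\tr T\geq0$, but does not control the individual eigenvalues. The positive flux lemma of Korevaar, Kusner, Meeks and Solomon (\cite{KKMS}, \cite{KK}) gives the sign of the force across suitable closed planar curves on a surface. The sections of a periodic domain, however, are in general neither bounded nor periodic. Our first result answers the problem completely.

\begin{theo}\label{stress0}
Let $\Omega$ be a $\Lambda$-periodic smooth domain with $H\geq\lambda>0$. Then:
\begin{enumerate}
\item $T\geq0$, i.e.\ for every unit vector $e$,
$$
\int_{\Sigma/\Lambda}\left(1-\langle N,e\rangle^2\right)\geq\lambda\,|\Omega/\Lambda|;
$$
\item if $\Omega$ is connected and $T(e,e)=0$, then $e\perp\Lambda$, and all maximal segments in $\Omega$ parallel to $e$ are bounded and have their midpoints on one hyperplane orthogonal to $e$;
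\item if $\Omega$ is connected and $H\equiv\lambda$, then $\ker T=\Lambda^\perp$.
\end{enumerate}
\end{theo}

\begin{rema}
In particular, a connected, embedded, triply periodic surface of positive constant mean curvature in $\R^3$ is under strict tension in every direction. For $\Lambda=\{0\}$, statements (2) and (3) reduce to Alexandrov's theorem \cite{Al}.
\end{rema}

We apply Theorem \ref{stress0} to the periodic isoperimetric problem (see \cite{HPRR}, and \cite{OA} for the recent solution in the cubic three-torus). For a lattice $\Lambda$ of full rank, let $I_\Lambda(V)$ be the least perimeter of a set of volume $V$ in $\R^{n+1}/\Lambda$. Call a linear map $A$ \emph{expanding} if $|Av|\geq|v|$ for all $v$. It is natural to ask whether a given volume is always harder to enclose in the expanded torus. Pulling a region back by $A$ does not decide this, because both its perimeter and its volume decrease.

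\begin{theo}\label{mono0}
Let $\Lambda\subset\R^{n+1}$ be a lattice of full rank and let $A$ be expanding. Then
$$
I_{A\Lambda}(V)\geq I_\Lambda(V)\qquad\text{for all }\ 0<V<|\R^{n+1}/\Lambda|.
$$
If $|Av|>|v|$ for all $v\neq0$ and $V<\frac12|\R^{n+1}/\Lambda|$, then the inequality is strict unless both sides equal the perimeter of the Euclidean ball of volume $V$.
\end{theo}

The usual candidates for isoperimetric regions in a flat torus are balls, cylinders and slabs, i.e.\ embedded tubes about subspaces $W$ spanned by lattice vectors. Their optimality passes from one torus to a whole family of tori.

\begin{coro}\label{tube0}
Suppose that the tube of radius $r$ about $W$ is embedded and isoperimetric in $\R^{n+1}/\Lambda$. If $A$ is expanding and isometric on $W$, then the tube of radius $r$ about $AW$ is embedded and isoperimetric in $\R^{n+1}/A\Lambda$.
\end{coro}

These results rest on a local inequality on each hyperplane (Proposition \ref{local} below). For a bounded section it takes the following form.

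\begin{theo}\label{flux0}
Let $\Omega$ be a smooth domain with $H\geq\lambda>0$, and let $\Pi$ be a hyperplane with unit normal $e$. Let $P$ be a bounded component of $\Omega\cap\Pi$ such that $\Sigma$ is transverse to $\Pi$ along $\p P$. Then
$$
\int_{\p P}\sqrt{1-\langle N,e\rangle^2}\ \geq\ \lambda|P|.
$$
If equality holds, then $\Sigma$ contains a graph over $P$ of constant mean curvature $\lambda$, and $\Omega$ contains the region between this graph and its mirror image in $\Pi$.
\end{theo}

\begin{rema}
For constant mean curvature surfaces in $\R^3$, Theorem \ref{flux0} should be regarded as a version of the positive flux lemma, and we claim no priority for that case. The main results are Theorems \ref{stress0} and \ref{mono0}. We know of no earlier answer to the two questions above, but we also know of no place where they are stated as conjectures.
\end{rema}

The closest earlier work is \cite{KKMS} and \cite{KK}. The idea of finding the sign of a flux by comparing a surface with its mirror image belongs to those papers, and goes back to \cite{Al}. We use it in the following form. The distance $w$ from a point of $\Omega\cap\Pi$ to the complement of $\Omega$, measured along $\pm e$, is a supersolution of the equation for graphs of mean curvature $\lambda$. It may jump and may be infinite, so we regularize it by inf-convolution, a standard device for viscosity solutions (see \cite{CIL}). This gives bounded vector fields whose divergence is controlled up to the boundary of the section. The fields inherit the periods of $\Omega$, so the inequality can be averaged in any direction, rational or not. In the case of equality they calibrate the subgraph of $w$, and the regularity theory of minimizing boundaries applies.

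The paper is organized as follows. In Section 2 we introduce the regularized distance and estimate its mean curvature. In Section 3 we prove the local inequality and study the case of equality. In Section 4 we prove the main results. The letter $C$ denotes a constant whose value may change from one occurrence to the next.

\section{Preliminary}

In Sections 2 and 3, $\Omega$ is a smooth domain with $H\geq\lambda>0$. Its complement $K=\R^{n+1}\setminus\Omega$ is the closure of its own interior. We write points as $(x,z)\in\R^n\times\R$, and put
$$
e=\p_z,\qquad \nu=\langle N,e\rangle,\qquad \Pi=\{z=0\}=\R^n.
$$

\begin{defi}
A section is a union $P$ of components of $\Omega\cap\Pi$ such that $\Sigma$ is transverse to $\Pi$ along $\gamma=\p P$. It may be unbounded.
\end{defi}

Fix a section $P$. By transversality, $\gamma$ is a smooth hypersurface of $\Pi$, and $\overline P$ has an open neighborhood $O\subset\Pi$ with $O\cap\Omega=P$. Let $d=\dist(\cdot,\gamma)$ on $P$, and let $h$ be the mean curvature of $\gamma$ in $\Pi$ with respect to the outward normal. For $x\in\R^n$ and $\eps>0$ define
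\begin{equation}\label{defw}
\begin{split}
w(x)&=\inf\{|t|:(x,t)\in K\}\in[0,\infty],\\
w_\eps(x)&=\min_{(y,t)\in K}\left(|t|+\frac{|x-y|^2}{2\eps}\right).
\end{split}
\end{equation}
The function $w_\eps-|x|^2/(2\eps)$ is concave, being a minimum of affine functions. Moreover, $w_\eps>0$ on $P$ and $w_\eps=0$ on $O\setminus P$. Since $K$ is closed, $w$ is lower semicontinuous and $w_\eps$ increases to $w$ as $\eps\downarrow0$.

We use the notation
$$
f(s)=\frac{s}{\sqrt{1+s^2}},\qquad F(p)=\frac{p}{\sqrt{1+|p|^2}},\qquad \M u=\tr\left(DF(\nabla u)D^2u\right).
$$
For smooth $u$ we have $\M u=\dv F(\nabla u)$, and the region below the graph of $u$ has mean curvature $-\M u$. The function $w_\eps$ is twice differentiable almost everywhere (see \cite[Chapter 6]{EG}), and $\M w_\eps$ always means the pointwise expression. We set
$$
X_\eps=F(\nabla w_\eps),\qquad\text{so that } |X_\eps|\leq1.
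$$

\begin{lemm}\label{parts}
For every nonnegative $\eta\in C^1_0(O)$,
$$
-\int_P\langle X_\eps,\nabla\eta\rangle\leq\int_P\eta\,\M w_\eps .
$$
\end{lemm}

\begin{proof}
Let $u_k$ be standard mollifications of $w_\eps$. Then $\nabla u_k\to\nabla w_\eps$ and $D^2u_k\to D^2w_\eps$ almost everywhere. Since $D^2u_k\leq\eps^{-1}\mathrm{Id}$ and $0<DF\leq\mathrm{Id}$, we have $\M u_k\leq n/\eps$. Now apply Fatou's lemma to the right side of
$$
-\int_O\langle F(\nabla u_k),\nabla\eta\rangle=\int_O\eta\,\M u_k ,
$$
and recall that $w_\eps=0$ on $O\setminus P$.
\end{proof}

Let $S_\eps$ be the set of $x\in P$ for which the minimum in \eqref{defw} is attained at a point of the form $(y,0)$. Such a $y$ is a nearest point to $x$ in $K\cap\Pi$. Hence $y\in\gamma$ and $|x-y|=d(x)$.

\begin{lemm}\label{contact}
Let $x\in P$ be a point where $w_\eps$ is twice differentiable.
\begin{enumerate}
\item If $x\notin S_\eps$, then $\M w_\eps(x)\leq-\lambda$.
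\item If $x\in S_\eps$, with minimizer $(y,0)$, then
\begin{equation}\label{slope}
f\left(d(x)/\eps\right)\leq\sqrt{1-\nu(y)^2}.
\end{equation}
If in addition $x$ is not a focal point of $\gamma$, then
\begin{equation}\label{layer}
\M w_\eps(x)\leq\eps^{-1}f'\left(d(x)/\eps\right)-f\left(d(x)/\eps\right)h(y).
\end{equation}
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $(y,t)$ be a minimizer. After a reflection in $\Pi$ we may assume $t>0$. The open set
$$
\left\{(y',t'):|t'|+\frac{|x-y'|^2}{2\eps}<w_\eps(x)\right\}
$$
lies in $\Omega$, and near $(y,t)$ it is the region below a paraboloid through $(y,t)$. Therefore $(y,t)\in\Sigma$, and near this point $\Omega$ is the region below the graph of a smooth function $u$ with $\M u\leq-\lambda$. For small $\xi\in\R^n$,
$$
w_\eps(x+\xi)\leq u(y+\xi)+\frac{|x-y|^2}{2\eps},
$$
with equality at $\xi=0$. Thus $\nabla w_\eps(x)=\nabla u(y)$ and $D^2w_\eps(x)\leq D^2u(y)$, which proves (1).

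(2) Write $x=y+d(x)\mathbf n$, where $\mathbf n$ is the inward unit normal of $\gamma$ in $\Pi$. At $y$ we have $N=-\sqrt{1-\nu^2}\,\mathbf n+\nu e$. Inequality \eqref{slope} is trivial if $\nu(y)=0$. Otherwise, move $(y,0)$ along a curve in $\Sigma$ with initial velocity
$$
|\nu|\,\mathbf n+\operatorname{sgn}(\nu)\sqrt{1-\nu^2}\,e.
$$
The right derivative of the quantity minimized in \eqref{defw} is
$$
\sqrt{1-\nu^2}-|\nu|\,d(x)/\eps.
$$
It must be nonnegative, and this is equivalent to \eqref{slope}.

If $x$ is not focal, the normal exponential map of $\gamma$ defines a smooth function $\tilde d\geq d$ near $x$, with $\tilde d(x)=d(x)$ and $|\nabla\tilde d|=1$. The principal curvatures $\kappa_i$ of $\gamma$ at $y$ satisfy $1-d(x)\kappa_i>0$, so
$$
\Delta\tilde d(x)=-\sum_i\frac{\kappa_i}{1-d(x)\kappa_i}\leq-h(y).
$$
The function $\tilde d^{\,2}/(2\eps)$ touches $w_\eps$ from above at $x$, and
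$$
\M\left(\tilde d^{\,2}/(2\eps)\right)=\eps^{-1}f'(\tilde d/\eps)+f(\tilde d/\eps)\,\Delta\tilde d.
$$
This gives \eqref{layer}.
\end{proof}

The focal points of $\gamma$ form a null set by Sard's theorem. The set $S_\eps$ need not shrink to $\gamma$ as $\eps\to0$: for a vertical cylinder it is all of $P$. The next lemma shows that this does no harm.

\begin{lemm}\label{interior}
For every compact set $Q\subset P$,
$$
\limsup_{\eps\to0}\ \operatorname*{ess\,sup}_Q\ \M w_\eps\leq-\lambda .
$$
\end{lemm}

\begin{proof}
By Lemma \ref{contact}(1), it suffices to consider $\eps_j\to0$ and points $x_j\in Q\cap S_{\eps_j}$ at which \eqref{layer} holds. Let $(y_j,0)$ be the minimizers. Passing to a subsequence, $x_j\to x$ and $y_j\to y\in\gamma$, where $|x-y|=d(x)>0$. For every $(y',t')\in K$,
$$
|x_j-y_j|^2\leq2\eps_j|t'|+|x_j-y'|^2,
$$
and hence $|x-y'|\geq d(x)$. So the open solid cylinder $B_{d(x)}(x)\times\R$ lies in $\Omega$, and it touches $\Sigma$ at $(y,0)$.

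It follows that $\nu(y)=0$, and that the normal curvature of $\Sigma$ in the direction $e$ is at most $0$ there. Since $N$ is horizontal at this point, $H$ is the sum of $h(y)$ and this normal curvature. Thus $h(y)\geq\lambda$. Finally, $f'(s)=(1+s^2)^{-3/2}$, so the right side of \eqref{layer} tends to $-h(y)\leq-\lambda$.
\end{proof}

We shall also use three standard facts about a set $G$ which locally minimizes $\Per-\lambda\,\mathrm{Vol}$ in an open subset of $\R^{n+1}$. See \cite[Chapters 21, 26--28]{Ma}, together with \cite[Theorem 15.5]{Gi} for (M3). Here $\p G$ means the support of the perimeter measure.

\begin{itemize}
\item[(M1)] An $L^1_{loc}$ limit of such sets is again such a set. The same gluing proof applies if the minimizing inequalities hold only up to additive errors which tend to zero on each compact set.
\item[(M2)] There are $c,r_0>0$, depending only on $n$ and $\lambda$, such that $|G\cap B_r(q)|\geq cr^{n+1}$ whenever $r\leq r_0$, the ball lies in the open set, and $G$ meets every neighborhood of $q$ in positive measure. If $|G|>0$, then $G$ contains a ball up to a null set.
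\item[(M3)] If $q\in\p G$ lies on the boundary of a ball contained in $G$ or in its complement, then $\p G$ is smooth near $q$ and has mean curvature $\lambda$.
\end{itemize}

\section{No compression across a hyperplane}

In this section we show that, up to the divergence of a bounded vector field, the tension along $\gamma$ dominates the pressure on $P$. More precisely, we have

\begin{prop}\label{local}
For every section $P$ and every nonnegative $\eta\in C_0^1(O)$,
$$
\limsup_{\eps\to0}\left(-\int_P\langle X_\eps,\nabla\eta\rangle\right)\leq\int_\gamma\eta\sqrt{1-\nu^2}-\lambda\int_P\eta .
$$
\end{prop}

\begin{proof}
By Lemma \ref{parts}, it is enough to estimate $\int_P\eta\,\M w_\eps$. Fix a small $\delta>0$ and let $P_\delta=\{x\in P:d(x)<\delta\}$. On $P_\delta\cap\operatorname{supp}\eta$ we use normal coordinates $x=y+s\mathbf n(y)$, whose Jacobian is $1+O(\delta)$. By Lemma \ref{contact}, almost everywhere on this set
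$$
\M w_\eps\leq\mathbf 1_{S_\eps}\,\eps^{-1}f'(s/\eps)+C,
$$
where $C$ is independent of $\eps$ and $\delta$. By \eqref{slope}, for almost every $y$,
$$
\int_0^\delta\mathbf 1_{S_\eps}(y+s\mathbf n)\,\eps^{-1}f'(s/\eps)\,ds\leq\sqrt{1-\nu(y)^2}.
$$
Consequently, for every $\eps>0$,
$$
\int_{P_\delta}\eta\,\M w_\eps\leq\int_\gamma\eta\sqrt{1-\nu^2}+C\delta .
$$
On the other hand, Lemma \ref{interior} gives
$$
\limsup_{\eps\to0}\int_{P\setminus P_\delta}\eta\,\M w_\eps\leq-\lambda\int_{P\setminus P_\delta}\eta .
$$
Add the two estimates and let $\delta\to0$.
\end{proof}

In particular, for every nonnegative $\zeta\in C^1_0(P)$,
\begin{equation}\label{super}
\liminf_{\eps\to0}\int_P\left(\langle X_\eps,\nabla\zeta\rangle-\lambda\zeta\right)\geq0 .
\end{equation}
Next we describe the case of equality in \eqref{super}.

\begin{prop}\label{rigid}
Let $P$ be a connected section and let $\eps_j\downarrow0$. Suppose that for every compact $Q\subset P$ there is a nonnegative $\zeta\in C_0^1(P)$, positive on $Q$, with
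\begin{equation}\label{nodefect}
\lim_{j\to\infty}\int_P\left(\langle X_{\eps_j},\nabla\zeta\rangle-\lambda\zeta\right)=0 .
\end{equation}
Then $w$ is finite and smooth on $P$, and $\M w=-\lambda$. Moreover, the graph of $w$ over $P$ or the graph of $-w$ over $P$ is contained in $\Sigma$.
\end{prop}

\begin{proof}
Write $w_j=w_{\eps_j}$, $X_j=X_{\eps_j}$ and $\mu_j=-\dv X_j-\lambda$. By Lemmas \ref{parts} and \ref{interior}, on each relatively compact open subset of $P$ the distribution $\mu_j$ is bounded below by a constant which tends to $0$. Thus $\mu_j$ is a Radon measure, and \eqref{nodefect} implies
\begin{equation}\label{mass}
|\mu_j|(Q)\to0\qquad\text{for every compact }Q\subset P .
\end{equation}
Let
$$
U=\{(x,z)\in P\times\R:z<w(x)\},
$$
which is an open set. Define $U_j$ in the same way with $w_j$ in place of $w$. Then $U_j$ increases to $U$. We proceed in three steps.

\medskip
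\textbf{Step 1:} \emph{$U$ locally minimizes $\Per-\lambda\,\mathrm{Vol}$ in $P\times\R$.}

The unit vector field $Y_j=\big(-X_j,\sqrt{1-|X_j|^2}\,\big)$ does not depend on $z$. It has divergence $\lambda+\mu_j$, and it is the outward normal of $U_j$ almost everywhere on the graph of $w_j$. Its mollifications in $x$ converge to $Y_j$ for almost every $x$. Since $w_j$ is locally Lipschitz, they also converge almost everywhere on its graph.

Let $D\Subset P\times\R$ be open, and let $G$ be a set of locally finite perimeter with $G\triangle U_j\Subset D$. Apply the divergence theorem to $\mathbf 1_G-\mathbf 1_{U_j}$ and the mollified fields, and pass to the limit. We obtain
$$
\Per(U_j;D)-\lambda|U_j\cap D|\leq\Per(G;D)-\lambda|G\cap D|+\operatorname{diam}(D)\,|\mu_j|(Q),
$$
where $Q\subset P$ is a compact neighborhood of the closure of the projection of $D$. Step 1 now follows from \eqref{mass} and (M1).

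\medskip
\textbf{Step 2:} \emph{$w$ is finite on $P$.}

Let $E=\{x\in P:w(x)=\infty\}$. The translates $U-ke$ decrease to $E\times\R$ as $k\to\infty$, so $E\times\R$ is also a minimizer.

Suppose that $|E|>0$. By (M2), $E$ contains an open ball $B\subset P$ up to a null set. Since $K$ is the closure of its interior, $B$ is disjoint from the projection $K'$ of $K$ to $\R^n$. Hence $\rho=\dist(\cdot,K')$ is positive on $B$. By \eqref{defw}, the functions $\eps_jw_j$ converge pointwise to $\rho^2/2$. They are uniformly semiconcave, so $\eps_j\nabla w_j\to\rho\nabla\rho$ almost everywhere. As $|\nabla\rho|=1$ almost everywhere in $B$, we get $X_j\to\nabla\rho$ almost everywhere in $B$. By \eqref{mass}, $\Delta\rho=-\lambda$ in $B$. So $\rho$ is smooth there, and
$$
0=\tfrac12\Delta|\nabla\rho|^2=|D^2\rho|^2\geq\lambda^2/n,
$$
which is a contradiction.

Thus $|E|=0$, and $U-ke\to\emptyset$ in $L^1_{loc}(P\times\R)$. If $w(x_0)=\infty$, then $(x_0,0)$ belongs to each of the open sets $U-ke$. This contradicts the density estimate in (M2).

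\medskip
\textbf{Step 3:} \emph{The graph of $w$ or of $-w$ is a smooth part of $\Sigma$.}

Let $P_\pm=\{x\in P:(x,\pm w(x))\in K\}$. By Step 2, $P=P_+\cup P_-$. Take $x_0\in P_+$ and put $q=(x_0,w(x_0))$. We have $U\cap\{z>0\}\subset\Omega$, and the open set $U$ contains the vertical ray below $q$. Hence $q\in\Sigma\cap\p U$. By (M3), $\p U$ is smooth near $q$ and has mean curvature $\lambda$. Since $H\geq\lambda$, the strong maximum principle shows that $\p U=\Sigma$ near $q$.

Because $U$ is a subgraph, $\nu\geq0$ near $q$. The mean curvature is constant there, so $\Delta_\Sigma\nu+|dN|^2\nu=0$. Thus either $\nu(q)>0$ or $\nu\equiv0$ near $q$. In the second case $\Sigma$ contains a vertical segment centered at $q$. This is impossible, since $(x_0,z)\in\Omega$ for $0\leq z<w(x_0)$.

So $\Sigma$ is, near $q$, the graph of a smooth function $u$ with $\M u=-\lambda$. Near $x_0$ we have $w\leq u$, with equality almost everywhere. If $w(x)<u(x)$ at one point, then $K$ has an interior point $(x',t)$ with $x'$ close to $x$ and $|t|<u(x')$. This would give $w<u$ on an open set. Hence $w=u$ near $x_0$.

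The same argument applies to $P_-$ after a reflection in $\Pi$, which does not change $w$. Therefore $w$ is smooth and the sets $P_\pm$ are open. They are also closed in $P$, because $w$ is continuous and $K$ is closed. Since $P$ is connected, one of them equals $P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{flux0}}]
Choose a nonnegative $\eta\in C^1_0(O)$ with $\eta=1$ near $\overline P$. Proposition \ref{local} gives the inequality.

Suppose that equality holds, and let $\zeta\in C^1_0(P)$ with $0\leq\zeta\leq1$. Applying Proposition \ref{local} to $\eta-\zeta$, we get
$$
\limsup_{\eps\to0}\int_P\left(\langle X_\eps,\nabla\zeta\rangle-\lambda\zeta\right)\leq0 .
$$
Together with \eqref{super}, this gives \eqref{nodefect}. Proposition \ref{rigid} provides the graph. The region $\{x\in P,\ |z|<w(x)\}$ lies in $\Omega$ by the definition of $w$.
\end{proof}

\section{positive stress and monotonicity of the profile}

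We now average Proposition \ref{local} over the hyperplanes $\Pi_t=\{z=t\}$. Put $P_t=\Omega\cap\Pi_t$. By Sard's theorem, $P_t$ is a section for almost every $t$. Extend $w_\eps$ and $X_\eps$ to $\R^{n+1}$ by
$$
w_\eps(x,z)=\min_{(y,t)\in K}\left(|t-z|+\frac{|x-y|^2}{2\eps}\right),\qquad X_\eps=\left(F(\nabla_xw_\eps),0\right).
$$
They are invariant under every translation which preserves $\Omega$. Since $|X_\eps|\leq1$, we may integrate Proposition \ref{local} in $t$ by Fatou's lemma. Using $|\nabla^\Sigma z|=\sqrt{1-\nu^2}$ and the coarea formula, we obtain
\begin{equation}\label{avg}
\limsup_{\eps\to0}\left(-\int_\Omega\langle X_\eps,\nabla\eta\rangle\right)\leq\int_\Sigma\eta\,(1-\nu^2)-\lambda\int_\Omega\eta
\end{equation}
for every nonnegative $\eta\in C^1_0(\R^{n+1})$.

The following is Theorem \ref{stress0}.

\begin{theo}\label{stress}
Let $\Omega$ be a $\Lambda$-periodic smooth domain with $H\geq\lambda>0$. Then $T\geq0$. If $\Omega$ is connected and $T(e,e)=0$, then $e\perp\Lambda$, and the maximal segments in $\Omega$ parallel to $e$ are bounded and have their midpoints on one hyperplane orthogonal to $e$. If $\Omega$ is connected and $H\equiv\lambda$, then $\ker T=\Lambda^\perp$.
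\end{theo}

\begin{proof}
\textbf{Step 1:} \emph{The inequality.}

Choose a nonnegative $\eta\in C_0^\infty(\R^{n+1})$ with $\sum_{v\in\Lambda}\eta(\cdot+v)=1$ near $\overline\Omega$. Since $X_\eps$ is periodic,
\begin{equation}\label{zero}
\int_\Omega\langle X_\eps,\nabla\eta\rangle=0 .
\end{equation}
For this $\eta$, the right side of \eqref{avg} equals $T(e,e)$. Hence $T(e,e)\geq0$, and the direction $e$ was arbitrary.

\medskip
\textbf{Step 2:} \emph{If $T(e,e)=0$, then for almost every $t$ the conclusion of Proposition \ref{rigid} holds on every component of $P_t$.}

Let $\zeta\in C_0^\infty(\Omega)$ be nonnegative, and normalized so that $\tilde\zeta=\sum_{v\in\Lambda}\zeta(\cdot+v)\leq1$. Put
$$
g_\eps(t)=\int_{P_t}\left(\langle X_\eps,\nabla\zeta\rangle-\lambda\zeta\right).
$$
Apply \eqref{avg} to $\eta(1-\tilde\zeta)$. By periodicity, the result is
$$
\limsup_{\eps\to0}\int_\R g_\eps\,dt\leq T(e,e)=0 .
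$$
The functions $g_\eps$ are uniformly bounded and supported in a fixed interval. By \eqref{super}, $\liminf_{\eps\to0}g_\eps\geq0$ almost everywhere. Hence their negative parts tend to $0$ in $L^1$, and therefore $g_\eps\to0$ in $L^1$.

Take a sequence of such functions $\zeta$, positive on compact sets which exhaust $\Omega$. A diagonal argument gives $\eps_j\downarrow0$ such that $g_{\eps_j}(t)\to0$ for all of them and for almost every $t$. Only finitely many components of $P_t$ meet $\operatorname{supp}\zeta$, and each of them satisfies \eqref{super}. So \eqref{nodefect} holds on each component. We call these values of $t$ \emph{good}.

\medskip
\textbf{Step 3:} \emph{The midpoints.}

Assume that $T(e,e)=0$ and that $\Omega$ is connected. For $p\in\Omega$, let $(\alpha(p),\beta(p))$ be the range of $z$ on the maximal vertical segment in $\Omega$ through $p$. This interval contains a good value, so by Step 2 at least one of its ends is finite. Thus
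$$
m=\tfrac12(\alpha+\beta):\Omega\to[-\infty,\infty]
$$
is well defined. On $P_t$ the function $w$ equals $\min(\beta-t,\,t-\alpha)$. Hence Proposition \ref{rigid} says that
\begin{equation}\label{side}
\begin{gathered}
\text{if $t$ is good, then on each component of $P_t$}\\
\text{either $m\leq t$ everywhere or $m\geq t$ everywhere.}
\end{gathered}
\end{equation}

First, $m$ is finite almost everywhere. Indeed, the set $G=\{m=\infty\}$ is $\Lambda$-invariant and has finite volume modulo $\Lambda$. Its translates $G+ke$, $k\geq1$, have the same volume and decrease to the empty set. So $|G|=0$, and likewise $|\{m=-\infty\}|=0$.

Second, $\{m=c\}$ is open for each $c\in\R$. If $m(p)=c$, choose a ball $B\subset\R^n$ and an open interval $J\ni c$ with $p\in B\times J\subset\Omega$. On $B\times J$ the function $m$ depends only on $x$. If it took a value $c'\neq c$ there, a good $t\in J$ strictly between $c$ and $c'$ would contradict \eqref{side}.

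Third, $\{m=c\}$ is closed in $\Omega$. Let $p\in\Omega$ be a limit point of this set. If $m(p)$ is finite, then $m(p)=c$ by the previous paragraph. If $m(p)=\infty$, choose a good $t>\max(c,\alpha(p))$ and a set $B\times J\subset\Omega$ containing $p$, with $t\in J$. Then $m$ takes both values $c$ and $\infty$ on $B\times\{t\}$, contradicting \eqref{side}. The case $m(p)=-\infty$ is symmetric.

Therefore $m$ is a finite constant. Since $m(p+v)=m(p)+\langle v,e\rangle$ for $v\in\Lambda$, we conclude that $e\perp\Lambda$.

\medskip
\textbf{Step 4:} \emph{The kernel.}

Let $H\equiv\lambda$ and $e\perp\Lambda$. The vector field $ze$ descends to the quotient, and the divergence theorem gives
$$
\int_{\Sigma/\Lambda}(1-\nu^2)=\int_{\Sigma/\Lambda}\dv_\Sigma(ze)=\lambda\int_{\Sigma/\Lambda}z\nu=\lambda\,|\Omega/\Lambda| .
$$
So $T(e,e)=0$. Combined with Steps 1 and 3, this proves $\ker T=\Lambda^\perp$.
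\end{proof}

From now on $\Lambda$ has full rank, and $V_\Lambda=|\R^{n+1}/\Lambda|$. We recall the following facts.

Isoperimetric regions exist for every volume. Such a region has an open representative whose boundary is smooth, with constant mean curvature $\lambda$, outside a closed set $Z$ of Hausdorff dimension at most $n-7$ (see \cite{Mo}). Its tangent cones are area minimizing. So, as in (M3), a boundary point which is touched by a ball contained in the region does not belong to $Z$.

The profile is continuous and satisfies $I_\Lambda(V)=I_\Lambda(V_\Lambda-V)$. The function $I_\Lambda^{(n+1)/n}$ is concave \cite{Ba}, and hence so is $I_\Lambda$. As $V\to0$, the profile is asymptotic to the Euclidean one \cite{BM}. A variation supported near a regular point shows that $\lambda$ is a supergradient of $I_\Lambda$ at the volume $V$ of the region. In particular, $\lambda\geq0$ if $V<V_\Lambda/2$.

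\begin{lemm}\label{singular}
The stress tensor of an isoperimetric region of volume $V<V_\Lambda/2$, at pressure equal to its mean curvature, is nonnegative.
\end{lemm}

\begin{proof}
This is clear if $\lambda=0$, so let $\lambda>0$. Lift the region to an open set $\Omega\subset\R^{n+1}$, with singular set $Z$. For almost every $t$, the regular part of $\Sigma=\p\Omega$ is transverse to $\Pi_t$.

In the proof of Proposition \ref{local}, the smoothness of $\Sigma$ was used only near three kinds of points:
\begin{itemize}
\item the points touched by a paraboloid in Lemma \ref{contact}(1);
\item the point $(y,0)$ touched by a cylinder in Lemma \ref{interior}, to which the points $(y_j,0)$ converge;
\item the points of $\gamma\cap\operatorname{supp}\eta$.
\end{itemize}
The paraboloid and the cylinder are obtained without any smoothness, and they bound regions contained in $\Omega$. So points of the first two kinds are regular. Hence \eqref{avg} remains true for test functions which vanish near $Z$.

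Take $\eta$ as in \eqref{zero}. Since $\mathcal H^n(Z)=0$, there are smooth functions $\chi_k:\R^{n+1}\to[0,1]$ which vanish near $Z\cap\operatorname{supp}\eta$ and satisfy
$$
\int_{\R^{n+1}}\left(1-\chi_k+|\nabla\chi_k|\right)\to0 .
$$
Apply \eqref{avg} to $\eta\chi_k$. By \eqref{zero} and $|X_\eps|\leq1$, the left side tends to $0$ as $k\to\infty$. The right side is at most $T(e,e)+o(1)$. Thus $T(e,e)\geq0$.
\end{proof}

We can now prove Theorem \ref{mono0}.

\begin{theo}\label{mono}
If $A$ is expanding, then $I_{A\Lambda}(V)\geq I_\Lambda(V)$ for $0<V<V_\Lambda$. If $|Av|>|v|$ for all $v\neq0$ and equality holds at some $V<V_\Lambda/2$, then $I_\Lambda(V)$ is the perimeter of the Euclidean ball of volume $V$.
\end{theo}

\begin{proof}
By polar decomposition we may assume $A=\exp(S)$, where $S$ is symmetric and nonnegative. First let $V<V_\Lambda/2$, and put
$$
\Lambda_s=\exp(sS)\Lambda,\qquad \varphi(s)=I_{\Lambda_s}(V),\qquad 0\leq s\leq1.
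$$
The function $\varphi$ is continuous, because nearby tori are bi-Lipschitz equivalent with constant close to $1$ and each profile is continuous.

Fix $s$, and let $\Omega$ be an isoperimetric region of volume $V$ in $\R^{n+1}/\Lambda_s$. Let $\lambda$ be its mean curvature and $T$ its stress tensor. The image of $\Omega$ under $\exp(\tau S)$ lies in $\R^{n+1}/\Lambda_{s+\tau}$. It has volume $V+\tau V\tr S+O(\tau^2)$ and perimeter
$$
\varphi(s)+\tau\int_{\p\Omega}\left(\tr S-\langle SN,N\rangle\right)+O(\tau^2).
$$
We restore the volume by a deformation supported near a regular point. This changes the perimeter by $-\lambda\tau V\tr S+O(\tau^2)$. Hence
\begin{equation}\label{support}
\varphi(s+\tau)\leq\varphi(s)+\tau\tr(ST)+O(\tau^2).
\end{equation}
Since $V<V_{\Lambda_s}/2$, Lemma \ref{singular} gives $\tr(ST)\geq0$. Taking $\tau<0$ in \eqref{support}, we see that the lower left Dini derivative of $\varphi$ is nonnegative at every $s\in(0,1]$. A continuous function with this property is nondecreasing. Thus $\varphi(1)\geq\varphi(0)$.

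The case $V=V_\Lambda/2$ follows by continuity. If $V>V_\Lambda/2$, put $V'=V_\Lambda-V$. Then $V'\leq V\leq V_{A\Lambda}-V'$, and the symmetry and concavity of the profiles give
$$
I_\Lambda(V)=I_\Lambda(V')\leq I_{A\Lambda}(V')\leq I_{A\Lambda}(V).
$$

Finally, suppose that $S>0$, $V<V_\Lambda/2$ and $\varphi(1)=\varphi(0)$. Then $\varphi$ is constant. At $s=\frac12$, inequality \eqref{support} forces $\tr(ST)=0$, and hence $T=0$. Taking the trace,
$$
n\,\varphi(s)=(n+1)\lambda V.
$$
This says that the concave function $\Phi=I_{\Lambda_s}^{(n+1)/n}$ has the supergradient $\Phi(V)/V$ at $V$. Since $\Phi(0)=0$, it is linear on $[0,V]$. Its slope is the Euclidean one, by the asymptotics at $0$. So $\varphi(s)$, which equals $I_\Lambda(V)$, is the perimeter of the Euclidean ball of volume $V$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{tube0}}]
Again we may assume that $A$ is symmetric with $A\geq\mathrm{Id}$. Since $A$ is isometric on $W$, it is the identity on $W$ and preserves $W^\perp$. Therefore
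$$
A\Lambda\cap W=\Lambda\cap W,\qquad \dist(Av,W)\geq\dist(v,W)\quad\text{for all }v.
$$
So the tube of radius $r$ about $W$ is also embedded in $\R^{n+1}/A\Lambda$. It has the same volume $V$ as before and the same perimeter $I_\Lambda(V)$. By Theorem \ref{mono}, $I_\Lambda(V)\leq I_{A\Lambda}(V)$, so the tube is isoperimetric.
\end{proof}

\end{document}
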